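\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cone}{\mathcal C}
\newcommand{\cay}{\mathcal E}
\newcommand{\HH}{\mathsf H}
\newcommand{\lat}{\mathsf L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{Free fields and pure spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cone of pure spinors is not a complete intersection, and its usual BRST description needs infinitely many ghosts. I prove that its $\beta\gamma$ system has a $\Spin(10)$-covariant resolution by finitely many free fields: sixteen $\beta\gamma$ pairs and the vertex algebra of the unimodular lattice of signature $(7,1)$. The resolution extends over the singular point of the cone, and its global cohomology is the space of states. This gives a proof of the Eager--Lockhart--Sharpe formula for the partition function. It also shows that the Koszul cohomology of the system is the level one $E_6$ vertex algebra extended by one odd module, and that the $b$-ghost can be taken polynomial and strictly nilpotent. The resolution comes from a chiral matrix factorization of the Cartan cubic. Two copies of that factorization resolve the $\beta\gamma$ system on the cone over the Cayley plane.
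\end{abstract}

\tableofcontents

\section{Introduction}

A $\beta\gamma$ system whose target is a vector space $A$ is a free theory. It has fields $\Lambda^i,\Omega_i$ of conformal weights $0,1$, and it localizes to a sheaf of vertex algebras $\D_A$ on $A$ \cite{MSV}. For a smooth variety $Y$ this role is played by a sheaf of \emph{chiral differential operators}, or CDO \cite{GMS}. This is a sheaf of $\Z_{\geq0}$-graded vertex algebras with weight zero part $\cO_Y$, whose associated graded for the PBW filtration is the Poisson vertex algebra of functions on the arc space $J_\infty T^*Y$.

The target used in Berkovits' superstring \cite{B00} is the eleven-dimensional cone $\cone$ of pure spinors in the half-spin representation $S$ of $\Spin(10)$. Its smooth part $\cone^\circ=\cone\setminus\{0\}$ carries a CDO $\D_{\cone^\circ}$ \cite{Nek}. The analysis of \cite{AABN} shows that global sections do not give all the states, and that one has to include cohomology up to degree three. By the \emph{space of states} I will therefore mean
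\begin{equation}\label{E:states}
\bigoplus_{i\leq3}H^i(\cone^\circ,\D_{\cone^\circ}).
\end{equation}

Movshev \cite{Mov} asked for a precise construction of the space of states, for an explanation of its dualities, and for a formula for its character. He approached these questions through local cohomology of spaces of polynomial loops in $\cone$. In this paper all three are answered by one explicit complex.

\subsection{Constraints and ghosts}

For a complete intersection the $\beta\gamma$ system is described by a BRST complex with one pair of odd ghosts for each equation. The character is then a ratio of theta functions, and the dualities are visible on the complex.

The cone $\cone$ has codimension five and is cut out by ten quadrics. The same recipe produces an infinite tower of ghosts \cite{Ch,BN05}, and both the differential and the character then have convergence problems. See \cite{AABN} and the last section of \cite{Mov}. The finite systems of \cite{GPPN} and \cite{AK} either put an extra restriction on the states or give up manifest covariance.

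\subsection{The lattice $\lat$ and the differential $D$}\label{S:def}

Let $K$ be a vector orthogonal to the root lattice $E_7$, with $K^2=-2$. For each of the $56$ minuscule weights $w$ of $E_7$, I call $\ell=w-K/2$ a \emph{line}. The lines have $\ell^2=1$. They generate an integral unimodular lattice $\lat$ of signature $(7,1)$, in which $K^\perp=E_7$. Up to the sign of the form, $\lat$ is the Picard lattice of a del Pezzo surface of degree two.

Let $V$ be the lattice vertex superalgebra of $\lat$. It contains the currents of $\mathfrak e_7$. Their zero modes act on the span of the odd elements $e^\ell$ by the $56$-dimensional representation.

Fix a minuscule weight $w_0$ and put
\[
\eta=w_0-K/2,\qquad \zeta=w_0+K/2 .
\]
Then $\eta$ and $-\zeta$ are lines, $\eta\cdot\zeta=2$, and $\{\eta,\zeta\}^\perp=E_6$. The $27$ root vectors $e^\alpha$ with $\alpha\cdot w_0=-1$ span an abelian subalgebra $\fa\subset\mathfrak e_7$. For $a\in\fa$ define
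\begin{equation}\label{E:x}
x(a)=\exp(a)e^\eta=e^\eta+ae^\eta+\tfrac12a^2e^\eta+\tfrac16a^3e^\eta .
\end{equation}
I regard $x$ as an element of $\cO(\fa)\otimes V$.

Fix a root $\alpha_0$ of $\fa$. The $16$ roots of $\fa$ with $\alpha\cdot\alpha_0=1$ span the half-spin representation $S\subset\fa$ of $D_5=E_6\cap\alpha_0^\perp$. The main object of the paper is the sheaf on $S$
\begin{equation}\label{E:F}
\F=\D_S\otimes V,\qquad D=\oint\bigl(x|_S+e^\zeta\bigr).
\end{equation}
I will also use the sheaf on $\fa$
\begin{equation}\label{E:F2}
\F'=\D_\fa\otimes V\otimes V,\qquad
D'=\oint\bigl(x_1+e_1^\zeta+x_2-e_2^\zeta\bigr),
\end{equation}
where the subscript indicates the copy of $V$. Let $\cay^\circ\subset\fa$ be the $E_6$-orbit of highest weight vectors, which is the punctured cone over the Cayley plane.

\subsection{Formulation of the results}

The sheaf $\F$ has three gradings, called degree, weight and charge (Section \ref{S:gradings}). The operator $D$ raises the degree by one and preserves the other two.

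\begin{theorem}\label{T:res}
\begin{enumerate}
\item $D^2=0$. On $S\setminus\{0\}$ the cohomology sheaves of $(\F,D)$ vanish in nonzero degrees, and in degree zero there is an isomorphism of sheaves of vertex algebras
\[
\mathcal H^0(\F,D)\cong\D_{\cone^\circ}.
\]
\item $D'^2=0$. On $\fa\setminus\{0\}$ the cohomology sheaf of $(\F',D')$ is the CDO $\D_{\cay^\circ}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Propositions \ref{P:square} and \ref{P:local}. On each of the two cones the CDO is unique up to isomorphism by Lemma \ref{L:unique}.
\end{proof}

Unlike the CDO, the complex $\F$ is defined at the origin. Let $\HH^i=H^i(\F(S),D)$ be the cohomology of its global sections, which are polynomial in $\Lambda$. Let $\HH^i_{w,j}$ be the part of weight $w$ and charge $j$.

\begin{theorem}\label{T:states}
The spaces $\HH^i_{w,j}$ are finite-dimensional. They vanish unless $0\leq i\leq3$ and $w\geq0$. Restriction to $S\setminus\{0\}$ is an isomorphism
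\[
\HH^i\cong H^i(\cone^\circ,\D_{\cone^\circ})\quad\text{for } i\leq6 .
\]
In particular $\HH$ is the space of states (\ref{E:states}). There is a perfect pairing
\[
\HH^i_{w,j}\otimes\HH^{3-i}_{w+j+2,\,-4-j}\to\C .
\]
\end{theorem}
\begin{proof}
See Propositions \ref{P:char}, \ref{P:trunc} and \ref{P:pair}.
\end{proof}

\paragraph{Virtual characters}
For $z$ in the maximal torus of $\Spin(10)$ put
\[
Z(t,q,z)=\sum_{i,w,j}(-1)^iq^wt^j\operatorname{tr}\bigl(z\,|\,\HH^i_{w,j}\bigr).
\]
The projection $\varpi=\alpha_0+\frac23w_0$ of $\alpha_0$ is a minuscule weight of $E_6$. The next formula was proposed by Eager, Lockhart and Sharpe \cite[(37)]{ELS}, who checked it through $q^5$.

\begin{theorem}\label{T:char}
Let $\sigma$ run over the sixteen weights of $S^*$. Then
\begin{equation}\label{E:char}
Z(t,q,z)=
\frac{t^4q^{-2/3}\sum_{\nu\in E_6+\varpi}q^{\nu^2/2}
\bigl(t^{-3\varpi\cdot\nu}z^{\nu}-t^{3\varpi\cdot\nu}z^{-\nu}\bigr)}
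{(q;q)_\infty^6\ \prod_\sigma(tz^\sigma;q)_\infty\,(qt^{-1}z^{-\sigma};q)_\infty}.
\end{equation}
\end{theorem}
\begin{proof}
See Proposition \ref{P:char}.
\end{proof}

Thus $Z$ is meromorphic for $|q|<1$, and its poles lie on the divisor predicted in \cite{Mov2}.

\paragraph{Koszul cohomology}
Add odd fields $\theta^i,p_i$ of weights $0,1$, where $\theta$ is a spinor. Let $\Theta$ be the vertex algebra they generate, and put
\[
BV=H\Bigl(\F(S)\otimes\Theta,\ D+\oint\Lambda^ip_i\Bigr).
\]
This is the counterpart in my model of the space $BV$ of \cite{Mov}. In weight zero it consists of the fields, ghosts and antifields of ten-dimensional super Yang--Mills theory. The next theorem computes it in all weights, and explains why $E_6$ characters occur in (\ref{E:char}).

\begin{theorem}\label{T:BV}
There is an isomorphism of vertex superalgebras
\[
BV\cong V_{E_6}\oplus V_{E_6+\varpi}.
\]
The even part $V_{E_6}$ is the lattice vertex algebra of $E_6$. The odd part is its simple module $V_{E_6+\varpi}$, and the product of two odd elements is zero.
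\end{theorem}
\begin{proof}
See Propositions \ref{P:B} and \ref{P:BV}.
\end{proof}

\paragraph{The problem of denominators}
The pure spinor string has a matter algebra $\mathcal M$, generated by $\partial X^m,\theta,p$, and a differential $\oint\lambda^id_i$, where $\lambda=\Lambda|_{\cone^\circ}$. Its $b$-ghost is normally a \v Cech or Dolbeault cochain with denominators in $\lambda$. Products of such cochains are the source of the difficulties with multiloop amplitudes \cite{BN06}. On the resolution the denominators are not needed.

\begin{theorem}\label{T:b}
There is a differential $Q=D+Q_1+\dots+Q_4$ on $\F\otimes\mathcal M$, where $Q_j$ has charge $j$, with the following properties.
\begin{enumerate}
\item On $S\setminus\{0\}$, with the filtration by charge, $(\F\otimes\mathcal M,Q)$ is filtered quasi-isomorphic to $(\D_{\cone^\circ}\otimes\mathcal M,\oint\lambda^id_i)$ as a sheaf of differential vertex algebras.
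\item On global sections the first page of this filtration is $(\HH\otimes\mathcal M,\oint\lambda^id_i)$.
\item The free field $b=e^{\eta+\alpha_0}$ satisfies $b(z)b(0)\sim0$, and $Qb$ is the total stress tensor.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{S:b}.
\end{proof}

\paragraph{Relation to earlier work}
The operator $Q$ is due to Berkovits \cite[(2.11)]{B21}, building on \cite{B13}. The algebra $V$ is the large Hilbert space of the bosonized Ramond--Neveu--Schwarz (RNS) fermions and ghosts \cite{FMS}, and $D$ consists of four of the terms of his operator.

Berkovits relates $Q$ to $\oint\lambda^id_i$ by field redefinitions that use an auxiliary pure spinor $\bar\lambda$ and negative powers of $\lambda\bar\lambda$. Section \ref{S:local} is an algebraic version of that argument for $D$ alone, and my Step 2 there corresponds to his (3.11). Such redefinitions are singular at $\Lambda=0$, so they do not determine the cohomology of polynomial states. Theorems \ref{T:states}, \ref{T:char} and \ref{T:BV} concern this cohomology. As far as I know, their proofs, the $E_7$ form of $D$, and the statement about the Cayley plane are new.

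Adding $\oint e^\eta$ to a BRST operator, as in Lemma \ref{L:bi}, goes back to \cite{B01}. A different physical approach to denominators is proposed in \cite{B24}.

\paragraph{The structure of the paper}
Section \ref{S:complex} sets up the complex, and Section \ref{S:local} computes it away from the origin. Section \ref{S:two} computes the cohomology of $V$ at $\Lambda=0$. Section \ref{S:global} combines the two computations by means of a spectral flow. Sections \ref{S:BV} and \ref{S:b} treat the Koszul cohomology and the $b$-ghost. Two general lemmas on CDO are in Appendix \ref{A:cdo}.

\paragraph{What is not proved}
I do not construct an isomorphism between $\HH$ and the limit of local cohomology groups in \cite{Mov}. The conjectures of that paper on general Fano cones are not addressed. For the Cayley plane I prove only the statement about sheaves, and dilations of the cone do not act on $(\F',D')$.

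\paragraph{General conventions}
Everything is over $\C$. I write $\oint u$ for the mode $u_{(0)}$. It is a derivation, and $[\oint u,\oint v]=\oint u_{(0)}v$.

The algebra $V$ is the algebraic direct sum of the Fock spaces $\pi_\mu$, $\mu\in\lat$, with no completion. I call $\mu$ the \emph{momentum}. The generator $e^\mu$ of $\pi_\mu$ has parity $\mu^2$, and \cite{Kac}
\begin{equation}\label{E:ope}
e^\mu_{(k)}e^\nu=0\ \text{ for }k\geq-\mu\cdot\nu,\qquad
e^\mu_{(-\mu\cdot\nu-1)}e^\nu=\pm e^{\mu+\nu}.
\end{equation}
The standard conformal grading is denoted by $\Delta$. It is $0$ on functions, $1$ on $\Omega_i$, and $\mu^2/2$ on $e^\mu$.

\section{The complex $\F$}\label{S:complex}

In this section and the next, $A$ is either $S$ or $\fa$.

\subsection{Gauge transformations}

\begin{lemma}\label{L:gauge}
Let $U\subset A$ be open and affine. Let $y=\sum f_i\otimes e^{\nu_i}$, where $f_i\in\cO(U)$ and the $\nu_i$ are roots of $E_7$ that lie in an open half-space. Then $\oint y$ is locally nilpotent on $\D_A(U)\otimes V$.

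The automorphism $\exp\oint y$ preserves $\Delta$ and fixes $\cO(U)$. On the $\cO(U)$-span of the elements $e^{\pm\ell}$, where $\ell$ is a line, it acts by the matrix $\exp(y)$.
\end{lemma}
\begin{proof}
The operator $\oint y$ preserves $\Delta$ and $K\cdot\mu$. We have $\Delta\geq0$ on $\D_A$, and $K^\perp$ is positive definite. So only finitely many momenta occur for given values of $\Delta$ and $K\cdot\mu$. Each application of $\oint y$ adds one of the $\nu_i$ to the momentum, which gives local nilpotence.

The last statement follows from (\ref{E:ope}), because $|\nu_i\cdot\ell|\leq1$ and functions have regular operator products with each other.
\end{proof}

The $j$-th term of (\ref{E:x}) is a combination of the $e^\ell$ with $\ell\cdot\zeta=2-j$. The cubic term is a multiple of $e^{-\zeta}$. Hence $e^\zeta_{(0)}x=N$ is an $E_6$-invariant cubic function on $\fa$, the Cartan cubic.

\begin{proposition}\label{P:square}
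On $\D_\fa\otimes V$ we have
\[
\Bigl(\oint(x\pm e^\zeta)\Bigr)^2=\pm\oint N .
\]
Consequently $D^2=0$ and $D'^2=0$.
\end{proposition}
\begin{proof}
The operators $\oint e^\eta$ and $\oint e^\zeta$ square to zero by (\ref{E:ope}). Lemma \ref{L:gauge}, applied to the tautological element of $\cO(A)\otimes A$, shows that $\oint x$ is conjugate to $\oint e^\eta$. This proves the formula, and $D'^2=0$ follows.

A monomial of $N$ corresponds to three roots with sum $-2w_0$. The product of this sum with $\alpha_0$ is $2$, whereas three roots of $S$ give $3$. So $N|_S=0$.
\end{proof}

\subsection{The gradings}\label{S:gradings}

Define three vectors of $\lat$:
\[
\ell_0=\eta+\alpha_0,\qquad
\kappa=K+2\ell_0=2\varpi+\tfrac13(\eta+\zeta),\qquad
\iota=-3\varpi .
\]
Their products are listed below, where $\alpha$ is any root of $S$.
\begin{equation}\label{E:table}
\begin{array}{c|rrrrrr}
 &\eta&\zeta&\alpha&\ell_0&\kappa&\iota\\\hline
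\ell_0&0&1&0&1&3&-4\\
\kappa&1&1&0&3&6&-8\\
\iota&0&0&-1&-4&-8&12
\end{array}
\end{equation}
An element of $\D_S\otimes\pi_\mu$ has \emph{degree} $\kappa\cdot\mu$ and \emph{picture} $\ell_0\cdot\mu$. Its \emph{weight} is $\Delta+\frac12\kappa\cdot\mu$. Its \emph{charge} is $\iota\cdot\mu$ plus the number of $\Lambda$'s minus the number of $\Omega$'s. The lines generate $\lat$ and have odd degree, so the parity equals the degree modulo $2$.

By (\ref{E:table}), every term of the current in (\ref{E:F}) has degree $1$, weight $1$ and charge $0$. Write
\[
D=D_1+D_2,\qquad D_1=\oint x|_S,\qquad D_2=\oint e^\zeta .
\]
Then $D_1$ preserves the picture, and $D_2$ raises it by one.

\begin{remark}
The weight is the $L_0$ of the standard conformal vector shifted by $-\frac12\kappa_{-2}$. The current in (\ref{E:F}) is primary of weight one and invariant under $\Spin(10)$ and under dilations. So the conformal vector and the corresponding currents are cocycles. The central charge is $32+8-3\kappa^2=22$. The level of $\mathfrak{so}_{10}$ is $-4+1=-3$, and that of the charge current is $-16+\iota^2=-4$. These are the known values for pure spinors \cite{BN05}.
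\end{remark}

\section{The local structure of $\F$}\label{S:local}

I will show that where one coordinate is invertible, the differential is gauge equivalent to one of Koszul type.

\begin{proposition}\label{P:local}
On $S\setminus\{0\}$ the cohomology sheaf of $(\F,D)$ lies in degree zero and is a CDO on $\cone^\circ$. On $\fa\setminus\{0\}$ the cohomology sheaf of $(\F',D')$, graded by $\Delta$, is a CDO on $\cay^\circ$.
\end{proposition}
\begin{proof}
Let $\alpha_1$ be a root of $A$, and let $a_1$ be the coefficient of $E=e^{\alpha_1}$. The sets $\{a_1\neq0\}$ cover $A\setminus\{0\}$. Let $U$ be a principal open subset of one of them. For $\F'$, the gauge transformations below are applied to both copies of $V$.

\smallskip\noindent\emph{Step 1: coordinates.}
Decompose $A=A_2\oplus A_1\oplus A_0$ according to the product of a root with $\alpha_1$. The dimensions are $1,10,5$ for $S$ and $1,16,10$ for $\fa$. Let $\mathfrak n$ be spanned by the root vectors $e^\nu$ of $D_5$, respectively $E_6$, with $\nu\cdot\alpha_1=-1$. The map $y\mapsto[y,E]$ is an isomorphism $\mathfrak n\to A_1$. So every $a\in U$ has a unique expression
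\[
a=\exp(\operatorname{ad}y)(a_1E+u),\qquad y\in\mathfrak n,\quad u\in A_0 .
\]
In the coordinates $(a_1,y,u)$ the cone of highest weight vectors is $\{u=0\}$.

The elements $e^\eta$ and $e^\zeta$ are $E_6$-invariant. By Lemma \ref{L:gauge}, $\exp(-\oint y)$ fixes $e^\zeta$ and takes $x(a)$ to $x(a_1E+u)$.

\smallskip\noindent\emph{Step 2: an $\mathfrak{sl}_2$ transformation.}
Let $F$ be the multiple of $e^{-\alpha_1}$ with $[E,F]=\alpha_1$. Both $E$ and $F$ commute with $u$. The vector $g=\exp(u)e^\eta$ is the lowest vector of a doublet for this $\mathfrak{sl}_2$. Hence
\[
x(a_1E+u)=g+a_1Eg,\qquad \exp(-F/a_1)(g+a_1Eg)=a_1Eg .
\]
Also $Fe^\zeta=0$, since $-\alpha_1\cdot\zeta=1$. After this second gauge transformation the current $x\pm e^\zeta$ becomes
\begin{equation}\label{E:s1}
s_\pm=a_1\exp(u)Ee^\eta\pm e^\zeta .
\end{equation}
When $A=S$, both transformations preserve the degree.

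\smallskip\noindent\emph{Step 3: free fermions.}
The ten roots of $\fa$ orthogonal to $\alpha_1$ form five pairs $\beta_j,\beta_j'$ with $\alpha_1+\beta_j+\beta_j'=-2w_0$. Roots in the same pair are orthogonal, and roots in different pairs have product $1$. If $A=S$, pairing this relation with $\alpha_0$ shows that exactly one root of each pair belongs to $S$. I take it to be $\beta_j$. Put
\[
r_0=\eta+\alpha_1,\qquad r_j=r_0+\beta_j\ \ (1\leq j\leq5),\qquad n=\zeta-r_0=K-\alpha_1 .
\]
The vectors $r_0,\dots,r_5$ are orthonormal. The vector $n$ is null and orthogonal to them. It is primitive, because it has product $1$ with the roots of $\mathfrak n$. Moreover
\begin{equation}\label{E:mom}
r_0+\beta_j'=-r_j-n,\qquad r_0+\beta_j+\beta_j'=-r_0-n .
\end{equation}

Thus $\lat$ is the orthogonal sum of $\bigoplus\Z r_j$ and a unimodular lattice of rank two that contains $n$. Write $V=\bigoplus_kV^{(k)}$, where $k=n\cdot\mu$. Then
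\[
V^{(0)}=\Psi\otimes\mathsf P .
\]
The factor $\Psi$ is generated by six pairs of free fermions $c_j=\pm e^{r_j}$, $b_j=\pm e^{-r_j}$, with $\langle c_i,b_j\rangle=\delta_{ij}$. The factor $\mathsf P$ is generated by the invertible element $\tau=\pm e^n$, its inverse, and a current $h$ from the rank two lattice with $h\cdot n=1$. It is a CDO on $\C^\times$, in which $\tau$ is the coordinate, $n_{-1}=\partial\tau/\tau$, and $h$ lifts $\tau\,\partial/\partial\tau$.

Choose the signs so that $c_0=Ee^\eta$ and $e^\zeta=\tau c_0$. By (\ref{E:mom}), in suitable linear coordinates $u_j,u_j'$ on $A_0$,
\begin{equation}\label{E:s}
s_\pm=(a_1\pm\tau)c_0+a_1\sum_{j=1}^5\bigl(u_jc_j+u_j'\tau^{-1}b_j\bigr)
-a_1\Bigl(\sum_{j=1}^5u_ju_j'\Bigr)\tau^{-1}b_0 .
\end{equation}
The last coefficient is forced, because $\exp(u)c_0$ is a gauge transform of $c_0$ and so is isotropic. For $A=S$ all the $u_j'$ are zero.

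\smallskip\noindent\emph{Step 4: the sectors $k\neq0$ are acyclic.}
The current (\ref{E:s}) lies in $\D_A(U)\otimes V^{(0)}$, so the differential preserves $k$. For $\F'$ it preserves $k$ in each copy of $V$, and the following argument is applied to a copy with $k\neq0$. We have
\[
(s_\pm)_{(0)}(b_0/a_1)=1\pm\tau/a_1,\qquad
(s_\pm)_{(0)}(\pm b_0/\tau)=1\pm a_1/\tau .
\]
So the operators $1\pm(\tau/a_1)_{(-1)}$ and $1\pm(a_1/\tau)_{(-1)}$ are null-homotopic.

The operator $(\tau/a_1)_{(-1)}$ preserves $\Delta$ and replaces $\mu$ by $\mu+n$, which raises $\mu^2/2$ by $k$. Since $\Delta\geq\mu^2/2$ on $\D_A(U)\otimes\pi_\mu$, this operator is locally nilpotent when $k>0$. In the same way $(a_1/\tau)_{(-1)}$ is locally nilpotent when $k<0$. In either case an invertible operator is null-homotopic, so the sector is acyclic.

\smallskip\noindent\emph{Step 5: the sector $k=0$.}
Here Lemma \ref{L:red} applies.

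For $\F$ take $Y=U\times\C^\times$ and $s=s_+$. This is an isotropic section of a quadratic space of dimension $12$. Its components generate the ideal of the six coordinates $a_1+\tau,u_1,\dots,u_5$.

For $\F'$ take $Y=U\times(\C^\times)^2$ and $s=s_+\oplus s_-$. Since $\langle s_\pm,s_\pm\rangle=\mp2a_1\sum u_ju_j'$, this is an isotropic section of a quadratic space of dimension $24$. Its components generate the ideal of the twelve coordinates $a_1+\tau_1$, $a_1-\tau_2$, $u_j$, $u_j'$.

In both cases the zero locus projects isomorphically onto $\{u=0\}\subset U$. So the cohomology is a CDO on the part of the cone that lies in $U$, and for $\F$ it lies in degree zero. The gauge transformations fix $\cO(U)$ and $\Delta$. Hence the grading, and the identification of the part $\Delta=0$ with functions on the cone, do not depend on the chart.
\end{proof}

\section{Digression to a lattice of rank two}\label{S:two}

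Setting $\Lambda=0$ in $D$ leaves $D_0=\oint(e^\eta+e^\zeta)$. The aim of this section is to compute $B=H(V,D_0)$. The complex is infinite-dimensional in each degree and weight, and the following lemma is the tool for dealing with that.

\begin{lemma}\label{L:bi}
Let $C^{\bullet,\bullet}$ be a bicomplex whose rows $(C^{\bullet,p},d_1)$ and columns $(C^{m,\bullet},d_2)$ are all exact. Put $Z^p=\Ker d_2\cap C^{\bullet,p}$. For every $p$, the inclusion of $(Z^p,d_1)$ into the direct sum totalization of $C$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The totalization is the increasing union of the subcomplexes $T_p=Z^p\oplus\bigoplus_{j<p}C^{\bullet,j}$. The quotient $T_p/Z^p$ is the union of the subcomplexes formed by the rows $j_0\leq j<p$, and each of these is acyclic. The quotient $T_{p+1}/T_p$ is the cone of the isomorphism $d_2:C^{\bullet,p}/Z^p\to Z^{p+1}$, so it is acyclic too.
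\end{proof}

The operators $\oint e^\eta$ and $\oint e^\zeta$ are exact on every module, because the unit is a coboundary for each of them: $e^\eta_{(0)}e^{-\eta}=\pm1$, and likewise for $\zeta$.

\begin{proposition}\label{P:B}
$B\cong V_{E_6}\oplus V_{E_6+\varpi}$. The first summand is even. The second is odd and has square zero. The generator of the Fock space of $E_6$-momentum $\nu-\varpi$ has weight $\nu^2/2-2/3$ and charge $4-3\varpi\cdot\nu$. In particular, the weights of $B$ are nonnegative and its weight spaces are finite-dimensional.
\end{proposition}
\begin{proof}
Let $M=\Z\eta+\Z\zeta$. The sublattice $E_6\oplus M$ has index three in $\lat$, with coset representatives $0,\pm\alpha_0$. For $\mu$ in the dual lattice $M^*$ put $(k,l)=(\mu\cdot\eta,\mu\cdot\zeta)$. Then
\[
V=\bigoplus_{\epsilon=0,\pm1}V_{E_6+\epsilon\varpi}\otimes C_\epsilon,
\]
where $C_\epsilon$ is the sum of the rank two Fock spaces with $k+l\equiv\epsilon\pmod3$. The differential $D_0$ acts on $C_\epsilon$. There $e^\mu$ has degree $(k+l)/3$ and weight
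\[
h(\mu)=\tfrac16(-k^2+4kl-l^2+k+l).
\]
This weight is the $L_0$ of the conformal vector
\[
T_M=-\tfrac16\bigl(\eta_{-1}^2-4\eta_{-1}\zeta_{-1}+\zeta_{-1}^2+\eta_{-2}+\zeta_{-2}\bigr).
\]

I claim that $T_M$ is a coboundary. Put
\[
E_\mu(z)=\exp\Bigl(\sum_{i>0}\mu_{-i}z^i/i\Bigr)=1+\mu_{-1}z+\tfrac12(\mu_{-1}^2+\mu_{-2})z^2+\cdots,
\]
and let $G=e^\eta_{(0)}e^{-\eta-\zeta}$. Then $e^\eta_{(0)}G=0$, and
\[
D_0G=e^\zeta_{(0)}G
=\pm\operatorname{Res}_z\operatorname{Res}_y\frac{(z-y)^2}{z^3y^3}E_\zeta(z)E_\eta(y)
=\mp3T_M .
\]
So $L_0$ is null-homotopic on $C_\epsilon$, and the cohomology lies in weight zero.

Adding $\eta$ changes $(k,l)$ by $(1,2)$. Apply Lemma \ref{L:bi} with $d_2=\oint e^\zeta$ and the row $(k,l)=(j+\epsilon,2j)$, $j\in\Z$. On this row
\[
h(\mu)=\tfrac12j(j+1)+\epsilon j+\tfrac16(\epsilon-\epsilon^2).
\]
For $\epsilon=-1$ the weights are not integers, so there is no cohomology. For $\epsilon=0$ and $\epsilon=1$ there are three cases.
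\begin{itemize}
\item If $j>0$, then $h(\mu)>0$.
\item If $j<0$, then $\Ker d_2\cap\pi_\mu=d_2\pi_{\mu-\zeta}$. Its weights are at least $h(\mu-\zeta)=h(\mu)-l=\frac12j(j-3+2\epsilon)$, which is positive.
\item If $j=0$, then $h(\mu)=0$, and $d_2e^\mu=0$ because $l=0$.
\end{itemize}
Hence $H(C_0)$ and $H(C_1)$ are one-dimensional, of degrees $0$ and $1/3$.

This gives the decomposition of $B$. The product of two elements of the second summand lies in the sector $\epsilon=-1$, so it vanishes. An $E_6$-momentum $\rho$ contributes $2\varpi\cdot\rho$ to the degree, $\rho^2/2+\varpi\cdot\rho$ to the weight, and $-3\varpi\cdot\rho$ to the charge. The remaining statements follow, since $\varpi^2=4/3$ is the minimal norm in $E_6\pm\varpi$.
\end{proof}

\section{The space of states}\label{S:global}

In this section $\F$ also denotes the complex of global sections $\F(S)$.

\subsection{Computation of the virtual character}

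\begin{proposition}\label{P:char}
For fixed $w$ and $j$ the space $\bigoplus_i\HH^i_{w,j}$ is finite-dimensional, and it is zero for $w<0$. The virtual character of $\HH$ is (\ref{E:char}).
\end{proposition}
\begin{proof}
The operator $D_1$ is conjugate to $\oint e^\eta$, so both $D_1$ and $D_2$ are exact. By Lemma \ref{L:bi}, $\HH$ is the cohomology of
\begin{equation}\label{E:small}
Z^p(\F)=\D_S(S)\otimes Z^p(V)
\end{equation}
with respect to $D_1$. Here $Z^p(V)$ is the kernel of $D_2$ in picture $p$, and $p$ is arbitrary.

When the picture and the degree are fixed, the momentum ranges over a coset of the positive definite lattice $\{\ell_0,K\}^\perp$. So in each degree the weights of $Z^p(V)$ are bounded below and the weight spaces are finite-dimensional. It follows that (\ref{E:small}) is finite-dimensional in each degree, weight and charge.

Filter (\ref{E:small}) by the charge of the first factor. The term $\oint e^\eta$ of $D_1$ preserves this charge, and the other terms raise it. For fixed $w$ and $j$ the filtration is finite in each degree, so the spectral sequence converges. By Lemma \ref{L:bi} its first page is $\D_S(S)\otimes B$. By Proposition \ref{P:B} this page has nonnegative weights and is finite-dimensional for fixed $w$ and $j$.

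The virtual character of $\HH$ is therefore the product of those of $\D_S(S)$ and $B$. The first is the inverse of the product over $\sigma$ in (\ref{E:char}). In the second, $\nu$ runs over $E_6+\varpi$ for the even part and over $E_6+2\varpi=E_6-\varpi$ for the odd part. This gives (\ref{E:char}).
\end{proof}

Expanding (\ref{E:char}) at $z=1$ gives
\begin{multline*}
(1-t)^{16}Z=(1-10t^2+16t^3-16t^5+10t^6-t^8)\\
+q\,(46-144t+116t^2+16t^3-16t^5-116t^6+144t^7-46t^8)+\cdots,
\end{multline*}
in agreement with the series of \cite{AABN} and, up to an overall monomial, of \cite{Mov}.

\subsection{Local cohomology and the spectral flow}

Write $\Lambda(z)=\sum\Lambda_kz^{-k}$ and $\Omega(z)=\sum\Omega_kz^{-k-1}$. The differential $D$ does not involve $\Omega$, so $\F$ is a complex of free modules over $\cO(S)=\C[\Lambda_0]$. Its local cohomology at the origin is computed by
\[
\F^\delta[-16],\qquad \F^\delta=\D^\delta\otimes V,\qquad \D^\delta=H^{16}_{\{0\}}(S,\D_S).
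\]
The module $\D^\delta$ is freely generated from $\delta=\prod_i(\Lambda_0^i)^{-1}$ by the modes $\Lambda_k$ with $k<0$ and $\Omega_k$ with $k\leq0$. The other modes kill $\delta$. The vector $\delta$ has weight $0$ and charge $-16$.

\begin{lemma}\label{L:flow}
There is a linear isomorphism $\varsigma:\F\to\F^\delta$ that commutes with $D_1$ and $D_2$. It changes degree, weight and charge by
\[
(i,w,j)\mapsto(i-8,\ w+j+2,\ j-4).
\]
\end{lemma}
\begin{proof}
Define $\varsigma_1:\D_S(S)\to\D^\delta$ by
\[
\varsigma_1(1)=\delta,\qquad \varsigma_1\Lambda_k=\Lambda_{k-1}\varsigma_1,\qquad \varsigma_1\Omega_k=\Omega_{k+1}\varsigma_1 .
\]
Then $\Lambda(z)\varsigma_1=z\,\varsigma_1\Lambda(z)$.

Let $\varsigma_2:V\to V$ be the identity on the oscillators and right multiplication by $e^\iota$ on the twisted group algebra of $\lat$. Vertex operators involve only left multiplication, so $e^\mu(z)\varsigma_2=z^{\iota\cdot\mu}\varsigma_2e^\mu(z)$.

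Every term of the current in (\ref{E:F}) has charge zero. Hence the powers of $z$ cancel, and $\varsigma=\varsigma_1\otimes\varsigma_2$ commutes with $D_1$ and $D_2$. By (\ref{E:table}), the degree changes by $\kappa\cdot\iota=-8$, the charge by $-16+\iota^2=-4$, and the weight by $j+\frac12(\iota^2+\kappa\cdot\iota)=j+2$.
\end{proof}

\begin{proposition}\label{P:trunc}
$\HH^i=0$ unless $0\leq i\leq3$. The restriction map $\HH^i\to H^i(\cone^\circ,\D_{\cone^\circ})$ is an isomorphism for $i\leq6$.
\end{proposition}
\begin{proof}
Use the finite \v Cech complex of the coordinate cover of $S\setminus\{0\}$. By Theorem \ref{T:res} it gives an exact sequence
\begin{equation}\label{E:les}
\cdots\to H^i_{\{0\}}(\F)\to\HH^i\to H^i(\cone^\circ,\D_{\cone^\circ})\to H^{i+1}_{\{0\}}(\F)\to\cdots
\end{equation}
Put $f(w,j)=(w+j+2,j-4)$. Lemma \ref{L:flow} gives
\[
H^{i+8}_{\{0\}}(\F)_{f(w,j)}\cong\HH^i_{w,j}.
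\]

The variety $\cone^\circ$ is affine over a projective tenfold. Each weight space of a CDO has a finite filtration whose quotients are vector bundles. So $H^i(\cone^\circ,\D_{\cone^\circ})=0$ unless $0\leq i\leq10$. By (\ref{E:les}), the map $H^i_{\{0\}}(\F)\to\HH^i$ is then bijective for $i<0$ and for $i\geq12$. Therefore
\[
\HH^i_{w,j}\cong\HH^{i+8m}_{f^m(w,j)}
\]
for all $m\geq0$ if $i\geq4$, and for all $m\leq0$ if $i<0$.

The weight component of $f^m(w,j)$ is $w+m(j+4)-2m^2$, which is negative for large $|m|$. By Proposition \ref{P:char}, $\HH^i=0$ for $i<0$ and for $i\geq4$. Hence $H^i_{\{0\}}(\F)=0$ for $i\leq7$, and (\ref{E:les}) gives the second statement.
\end{proof}

\subsection{The $*$-duality pairing}

\begin{proposition}\label{P:pair}
The space $\HH^i_{w,j}$ is dual to $\HH^{3-i}_{w+j+2,\,-4-j}$.
\end{proposition}
\begin{proof}
The contragredient module of $\D_S(S)$ is $\D^\delta$. The pairing is determined by $\langle1,\delta\rangle=1$, $\Lambda_k^\dagger=\Lambda_{-k}$ and $\Omega_k^\dagger=-\Omega_{-k}$.

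Form the contragredient of $V$ with the shifted conformal vector, taking the restricted dual in momentum and weight. It is a sum of Fock spaces, one for each momentum in $-\kappa-\lat=\lat$. By the classification of modules over lattice vertex algebras \cite{DL}, it is isomorphic to $V$. The resulting form pairs $\pi_\mu$ with $\pi_{-\kappa-\mu}$.

Together these give an invariant pairing of $\F$ with $\F^\delta$. By (\ref{E:table}) it matches $(i,w,j)$ with $(-6-i,w,-8-j)$. The operators $D_1$ and $D_2$ are zero modes of primary fields of weight one, so each is its own adjoint up to sign.

The restricted dual of the complex $Z^p(\F)$ is thus the cokernel of $D_2$ in one picture of $\F^\delta$. Since $D_2$ is exact, it maps this cokernel isomorphically onto the kernel of $D_2$ in the next picture. The map $\varsigma^{-1}$ identifies that kernel with some $Z^{p'}(\F)$. The gradings change as follows:
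\[
(-6-i,w,-8-j)\ \mapsto\ (-5-i,w,-8-j)\ \mapsto\ (3-i,\ w+j+2,\ -4-j).
\]
Both $Z^p(\F)$ and $Z^{p'}(\F)$ compute $\HH$.
\end{proof}

On characters the proposition reads $Z(t,q,z)=-q^2t^{-4}Z(q/t,q,z^{-1})$. This is the $*$-conjugation symmetry of \cite{AABN}.

\begin{remark}
The line dual to the vacuum is $\HH^3_{2,-4}$. It is the first ``missing state'' of \cite{AABN}, and it is spanned by $b=e^{\ell_0}$.

Indeed, $b$ is a cocycle of $Z^1(\F)$ by (\ref{E:table}). Suppose that $b=D_1u$, with $u\in Z^1(\F)$ of weight two. Only the momenta $\ell_0-\ell$ contribute, where $\ell$ occurs in $x|_S$. Each $e^{\ell_0-\ell}$ already has weight two, so its coefficient in $u$ is a function on $S$. Evaluation at $\Lambda=0$ shows that $u$ must involve $e^{\ell_0-\eta}=e^{\alpha_0}$. This is impossible, because $D_2e^{\alpha_0}\neq0$.
\end{remark}

\section{Koszul cohomology and the field--antifield pairing}\label{S:BV}

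\begin{proposition}\label{P:BV}
$BV\cong B$ as vertex superalgebras.
\end{proposition}
\begin{proof}
Let $\mathcal K=\F(S)\otimes\Theta$. Give $\theta$ degree $-1$ and charge $1$, and give $p$ the opposite values. Let $\mathsf n$ be the number of $\Lambda$'s and $\theta$'s minus the number of $\Omega$'s and $p$'s. The part $D_0+\oint\Lambda^ip_i$ of the differential preserves $\mathsf n$, and the rest raises it. So there are homomorphisms of differential vertex algebras
\begin{equation}\label{E:zig}
\mathcal K\longleftarrow\mathcal K^{\mathsf n\geq0}\longrightarrow\mathcal K^{\mathsf n\geq0}/\mathcal K^{\mathsf n>0}.
\end{equation}
The complex $(\D_S(S)\otimes\Theta,\oint\Lambda^ip_i)$ is the symmetric algebra of an acyclic complex. Its cohomology is $\C$, with $\mathsf n=0$. Hence the right-hand term of (\ref{E:zig}) has cohomology $B$.

It remains to show that $\mathcal K^{\mathsf n>0}$ and $\mathcal K/\mathcal K^{\mathsf n\geq0}$ are acyclic. Regard them as bicomplexes with $d_1=D_1+\oint\Lambda^ip_i$ and $d_2=D_2$. Up to sign, the unit is $d_2e^{-\zeta}$, and it is also $d_1$ of the gauge transform of $e^{-\eta}$. Both elements lie in $\mathcal K^{\mathsf n\geq0}$, so the rows and columns are exact.

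By Lemma \ref{L:bi} I may replace $V$ by $Z^p(V)$. As in Proposition \ref{P:char}, the filtration by $\mathsf n$ is then finite in each degree, weight and charge. Its quotients have $\mathsf n\neq0$, so they are acyclic by the K\"unneth formula.
\end{proof}

In the notation of Proposition \ref{P:B}, the weight zero part of $BV$ corresponds to the $27+27$ vectors $\nu$ of norm $4/3$. They have charges $0,2,3,5,6,8$, with multiplicities $1,10,16,16,10,1$. These are the Betti numbers of the cone $\cone$.

The two summands of $BV$ are contragredient to each other for the shifted conformal vector. The pairing matches $\nu$ with $-\nu$, and charge $j$ with charge $8-j$. This is the field--antifield pairing in all weights. On characters it gives $Z(t,q,z)=-t^{-8}Z(t^{-1},q,z^{-1})$.

\section{$\F$ and the $b$-ghost}\label{S:b}

This section contains the proof of Theorem \ref{T:b}. Here the matter fields $\partial X,\theta,p$ all have degree zero and charge zero.

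\paragraph{The RNS variables}
Let $e_1,\dots,e_5$ be the standard orthonormal basis for $D_5$, and put
\[
\chi=-\eta,\qquad \phi=\tfrac12(\zeta-\ell_0)-\eta .
\]
The vectors $e_i,\chi,\ell_0,\phi$ are orthogonal, with $\chi^2=\ell_0^2=1$ and $\phi^2=-1$. The bosonization formulas of \cite{FMS} are, up to signs,
\[
\psi=e^{\pm e_i},\qquad \gamma=e^{\phi-\chi},\qquad b=e^{\ell_0},\qquad c=e^{-\ell_0}.
\]
Expressions of even total degree in $\psi$ and $\gamma^{\pm1}$ belong to $V$. I choose the sign of $b$ so that $e^\zeta=\gamma^2b$.

The quadratic term of $x|_S$ is nonzero and $\Spin(10)$-invariant, and its momenta are $\pm e_i-\phi+\chi$. After rescaling $\Lambda$ it therefore equals $\frac1{2\gamma}(\Lambda\Gamma^m\Lambda)\psi_m$, where the $\Gamma^m$ are the gamma matrices.

\paragraph{The differential $Q$}
I use the following result of Berkovits \cite[(2.7)--(2.14)]{B13}. Put
\[
\Pi^m=\partial X^m+\tfrac12\theta\Gamma^m\partial\theta,\qquad
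d=p-\tfrac12\bigl(\partial X^m+\tfrac14\theta\Gamma^m\partial\theta\bigr)\Gamma_m\theta,
\]
and
\begin{gather*}
Q_0=\oint\Bigl(\gamma^2b+\frac1{2\gamma}(\Lambda\Gamma^m\Lambda)\psi_m\Bigr),\qquad
Q_1=\oint\Lambda^id_i,\\
Q_2=\oint\gamma\psi^m\Pi_m,\qquad
Q_3=\oint\gamma^2\Omega_i\partial\theta^i .
\end{gather*}
Let $Q_4$ be the Virasoro BRST operator with ghosts $b,c$ for all the remaining fields. Then $Q'=Q_0+\dots+Q_4$ is obtained from $Q_{RNS}+\oint\Lambda^ip_i$ by two similarity transformations, so $Q'^2=0$. By (\ref{E:table}), $Q_j$ has charge $j$ and degree $1-j$.

Let $R=D-Q_0=\oint(e^\eta+\Lambda e^\eta)$ and $Q=Q'+R$. Up to signs and non-minimal variables, $Q$ is the operator of \cite[(2.11)]{B21}. I check directly that $Q^2=0$. The operator $R$ anticommutes with $Q_1,\dots,Q_4$, for the following reasons.
\begin{itemize}
\item The current of $Q_1$ has no contractions with that of $R$.
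\item The momenta $\pm e_i+\frac12(\zeta-\ell_0)$ of $Q_2$ have nonnegative products with those of $R$.
\item In $Q_3$, the simple pole between $\Omega$ and $\Lambda$ is cancelled, because $(\zeta-\ell_0)\cdot(\eta+\alpha)=1$ for every root $\alpha$ of $S$.
\item The current of $R$ is primary of weight one and has no contractions with $b,c$. So $Q_4$ sends it to a total derivative.
\end{itemize}
Hence $Q^2=[Q_0,R]+R^2=D^2-Q_0^2$. The last term is the charge zero part of $Q'^2$, so $Q^2=0$.

\paragraph{The end of the proof}
The charge zero part of $Q$ is $D$, and the charge one part is $\oint\Lambda^id_i$. This gives item 2 of Theorem \ref{T:b}.

For item 1, let $\mathcal T\subset\F\otimes\mathcal M$ be the sum of the components of negative degree and the kernel of $D$ in degree zero. It is a sheaf of vertex subalgebras. It is stable under $Q$, because $Q_1$ anticommutes with $D$ and $Q_2,Q_3,Q_4$ lower the degree. For the same reason, on $S\setminus\{0\}$ the projection to the degree zero cohomology of $D$ takes $Q$ to $\oint\lambda^id_i$. By Theorem \ref{T:res}, both maps in
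\[
\F\otimes\mathcal M\longleftarrow\mathcal T\longrightarrow\D_{\cone^\circ}\otimes\mathcal M
\]
are quasi-isomorphisms on the quotients of the filtration by charge.

Finally, $b$ is a free field with $b(z)b(0)\sim0$. Among the terms of $Q$ only $Q_4$ contains $c$, so $Qb=Q_4b$ is the total stress tensor. This gives item 3. \qed

\section{Final comments}

The lattice algebra $V$ does the work of the infinite tower of ghosts because it is not freely generated. On each chart it reduces to five pairs of fermions, one for each equation of the cone (Section \ref{S:local}). At the origin it reduces to $B$, whose weight zero part contains all the syzygies of the cone. The dualities of the space of states come from the translation by $\iota$ and the reflection $\mu\mapsto-\kappa-\mu$ of $\lat$.

It would be useful to have a version of $\F'$ on which dilations act. One could then try to repeat Section \ref{S:global} for the cone over the Cayley plane.

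\appendix
\section{Two lemmas on chiral differential operators}\label{A:cdo}

Let $Y$ be a principal open subset of an affine space with coordinates $y_1,\dots,y_m$, $v_1,\dots,v_k$, and let $X=\{v=0\}\subset Y$. Let $\D$ be the algebra of sections of a CDO on $Y$. Let $W$ be a nondegenerate quadratic space of dimension $2k$. Let $\Psi(W)$ be its algebra of free fermions, with generators of weight $\Delta=1/2$.

\begin{lemma}\label{L:red}
Suppose that $s\in\cO(Y)\otimes W$ satisfies $\langle s,s\rangle=0$, and that its components generate the ideal $(v_1,\dots,v_k)$. Then $H(\D\otimes\Psi(W),\oint s)$, graded by $\Delta$, is a CDO on $X$. If $W$ is graded so that the form has degree zero and $s$ has degree one, then the cohomology lies in degree zero.
\end{lemma}
\begin{proof}
Filter $\D\otimes\Psi(W)$ by giving order $2$ to vector fields, $1$ to fermions and $0$ to functions. The filtration is finite in each weight. The differential lowers $\Delta$ by $1/2$ and the order by at least $1$.

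The associated graded algebra $G$ is freely generated over $\cO(J_\infty Y)$ by the coordinate vector fields $\xi_y,\xi_v$, by $W$, and by their derivatives. The induced differential $\mathsf d$ is a derivation that commutes with $\partial$ and kills functions. On the other generators,
\[
\mathsf d\psi=\langle s,\psi\rangle,\qquad \mathsf d\xi=-\xi(s).
\]
Let $I$ be the ideal generated by $v,\xi_v,W$ and their derivatives. Then $\mathsf dG\subset I$ and $G/I=\cO(J_\infty T^*X)$. I claim that $I$ is acyclic.

Since $\mathsf d\xi_y\in I^2$, the complex $I^j/I^{j+1}$ is the $j$-th symmetric power of $I/I^2$ over $G/I$. Filter $I/I^2$ by the number of derivatives on a generator. Each quotient is, up to signs, a base change of
\[
0\to\cO(X)^k\overset{\beta}{\longrightarrow}\cO(X)\otimes W\overset{\beta^*}{\longrightarrow}\cO(X)^k\to0,
\qquad \beta=(\partial s/\partial v_i)|_X .
\]
By the hypotheses, $\beta$ is injective at every point and has isotropic image. As $\dim W=2k$, the sequence is exact. So $I/I^2$ is contractible, and $I/I^j$ is acyclic for all $j$.

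Each weight space of $G$ is a finitely generated $\cO(Y)$-module, on which the $I$-adic and $(v)$-adic topologies agree. Hence the $(v)$-adic completion of $I$ is acyclic. Each $v_i$ is a coboundary in $G$, so the cohomology of $I$ is killed by a power of $(v)$. It is therefore unchanged by completion, and the claim follows.

Thus $H(G)=\cO(J_\infty T^*X)$. It is even, and it lies in degree zero in the graded case, so the spectral sequence degenerates. Since $I^2$ is also acyclic, $\xi_y$ is represented by a cocycle in $\xi_y+I^2$. Brackets with elements of $I^2$ lie in $I$. So the induced Poisson vertex structure is the canonical one.
\end{proof}

\begin{lemma}\label{L:unique}
Each of $\cone^\circ$ and $\cay^\circ$ has at most one CDO up to isomorphism.
\end{lemma}
\begin{proof}
Let $Y$ be either punctured cone, and let $X$ be its projective base. By \cite{GMS}, the isomorphism classes of CDO form a torsor under $\mathbb H^3(Y,\Omega^{\geq2})$ if there are any. This group vanishes if $H^3_{dR}(Y)$, $H^2(Y,\cO)$ and $H^1(Y,\Omega^1)$ vanish.

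The variety $X$ is an irreducible Hermitian symmetric space of dimension at least ten. The first group vanishes by the Gysin sequence, and the second by Bott's theorem \cite{Bott}.

The third is the sum over $l\in\Z$ of the first cohomology groups of extensions of $\cO_X(l)$ by $\Omega^1_X(l)$. By Bott's theorem, $H^1(X,\cO(l))=0$ for all $l$, and $H^1(X,\Omega^1(l))=0$ for $l\neq0$. For $l=0$ the connecting map $H^0(X,\cO)\to H^1(X,\Omega^1)$ is onto.
\end{proof}

\end{document}
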